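# A Percolation Formula for Longitudinal Mediation Analysis with Unobserved Confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A path-specific effect is determined by interventional distributions exactly when there is no recanting district (Shpitser, 2013). We give each bidirected edge a strength between 0 and 1 and compute how far the effect can be from being determined. The worst-case diameter of its identified set equals the probability that a recanting district appears when each edge is retained independently with probability equal to its strength. The original criterion is the case of strengths 0 and 1. We give explicit bounds of this optimal width, and a functional that attains the optimal order without knowledge of the confounding structure. With observed data alone, we show that the formula can fail even in order of magnitude. When the total effect is identified, the diameter lies between the percolation probability and its square root, up to constants. Both extremes occur, and finding the exact order is NP-hard.

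---

Mediation analysis asks how much of a treatment effect travels along a chosen set of causal paths. Avin, Shpitser, and Pearl (2005) characterized when this quantity is identified in graphs without hidden variables. Shpitser (2013) allowed repeated treatments and unobserved confounding. He showed that the obstruction is a *recanting district*, a bidirected-connected set that must respond to two values of one treatment. Later work covers edge and path interventions (Shpitser & Tchetgen Tchetgen, 2016), conditional effects (Malinsky, Shpitser, & Richardson, 2019), and nested counterfactuals under arbitrary collections of experiments (Correa, Lee, & Bareinboim, 2021).

These criteria answer yes or no. In a long study, a few faint confounders can merge most variables into one district. The answer is then negative, however little is actually lost.

Several lines of work measure such losses. There are sensitivity bounds for one mediator (Ding & VanderWeele, 2016), and sharp bounds for particular graphs with a recanting witness (Miles et al., 2017; Levis & Bonvini, 2026). There are also numerical programs for a given discrete distribution (Zhang, Tian, & Bareinboim, 2022). The closest result for general graphs that we know is Proposition 1.1 of Schulman and Srivastava (2016). It bounds the effect of deleting weak edges on an interventional distribution by the *sum* of their strengths.

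This paper has two aims. The first is to replace the recanting district criterion by an exact quantitative law, valid for every graph and every set of paths. In this law, strengths *multiply* along bidirected paths. The second is to find how much of the law survives when only observed data are available.

Section 1 describes the model. Sections 2 and 3 treat interventional and observed data, and Section 4 concludes. The proofs are in the appendix.

## 1. Path-Specific Effects with Weak Confounding

### Hidden Causes and Their Strengths

Let $\mathcal G$ consist of a directed acyclic graph on a finite set $V$, together with a finite family $\mathcal H$ of *hidden causes*. Each hidden cause is a subset of $V$ with at least two elements. A two-element hidden cause is a bidirected edge.

Each variable $X_v$ has a finite state space with at least two states. It obeys $X_v=F_v(X_{\mathrm{pa}(v)})$. The random function $F_v$ is determined by private noise and by inputs $U_{h,v}$, one for each $h\ni v$. The tuples $U_h=(U_{h,v})_{v\in h}$ and the private noises are mutually independent. We assume that the observed distribution $p(x_V)$ is positive. This is the functional model of Shpitser (2013).

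Write $P_h$ for the law of $U_h$, and $P_h^\otimes$ for the product of its marginals.

**Definition (strength).** For $\varepsilon\in[0,1]^{\mathcal H}$, the class $\mathcal M(\varepsilon)$ consists of the models with
$$P_h\ge(1-\varepsilon_h)P_h^\otimes\qquad\text{for every }h.$$

In words, $h$ induces dependence in at most a fraction $\varepsilon_h$ of the units, and we do not know which ones. Strength 0 removes the cause, and strength 1 leaves it unrestricted. This is an edge-by-edge relative of the contamination models of Horowitz and Manski (1995) and Bonvini and Kennedy (2022).

We also use two other ways of measuring strength. Here $d_{\rm TV}$ is total variation distance.

- In $\mathcal M^{\rm tv}(\varepsilon)$, we require only $d_{\rm TV}(P_h,P_h^\otimes)\le\varepsilon_h$.
- In $\mathcal M^\times(\varepsilon)$, whenever $\varepsilon_h<1$ there is a density $f_h=dP_h/dP_h^\otimes$ with $\inf f_h\ge(1-\varepsilon_h)\sup f_h$. This is a ratio bound in the style of Rosenbaum (1987).

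These classes satisfy $\mathcal M^\times(\varepsilon)\subseteq\mathcal M(\varepsilon)\subseteq\mathcal M^{\rm tv}(\varepsilon)$.

### Formalization of Path-Specific Effects

Fix disjoint sets $A$ of treatments and $Y$ of outcomes. Each treatment has an active value $x_a$ and a different baseline value $x_a^*$. Let $V^*$ be the set of ancestors of $Y$, including $Y$, after $A$ is deleted. A *proper path* is a directed path from $A$ to $Y$ that meets $A$ only at its start. Let $\pi$ be any set of proper paths.

For a directed path $\sigma$ in $V^*$ from $v$ to $Y$, define $X_\sigma$ recursively by evaluating $F_v$ at the following arguments.

- A parent $u\in V^*$ supplies $X_{u\sigma}$.
- A parent $a\in A$ supplies $x_a$ if $a\sigma\in\pi$, and $x_a^*$ otherwise.

The one-vertex paths in $Y$ give the counterfactual $X_Y(\pi)$. Its law is the *$\pi$-specific effect*.

Let $G_a$ be the set of vertices $z$ such that some path in $\pi$ begins with $a\to z$. Let $B_a$ be the corresponding set for proper paths outside $\pi$. A set is *recanting* if it meets both $G_a$ and $B_a$ for some $a$. A vertex of $G_a\cap B_a$ is a *recanting witness*.

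A *chain* is a sequence $v_0,h_1,v_1,\dots,h_d,v_d$ of distinct vertices and distinct hidden causes with $v_{i-1},v_i\in h_i$. We allow $d=0$. Its *weight* is $\prod_i\varepsilon_{h_i}$. It is *recanting* if its vertices lie in $V^*$ and it runs from $G_a$ to $B_a$ for some $a$. A recanting district exists exactly when a recanting chain does.

**Definition (recanting probability).** Declare each $h$ *open* independently with probability $\varepsilon_h$, and call a chain open if all its hidden causes are. Let $R(\varepsilon)$ be the probability that some recanting chain is open.

**Definition (identification gap).** Let $\Delta(\varepsilon)$ be the supremum of the total variation distance between the $\pi$-specific effects of two models in $\mathcal M(\varepsilon)$ that agree on all interventional distributions. The supremum also ranges over finite state spaces. Define $\Delta^\times$ and $\Delta^{\rm tv}$ in the same way for the other two classes.

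Throughout, the constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on $\mathcal G,A,Y,\pi$. They do not depend on strengths or state spaces.

## 2. Path-Specific Effects as Functions of Interventional Data

### A Generalized Mediation Formula

Suppose there is no recanting witness. Then each $v\in V^*$ receives a single vector $\alpha_v$ of values from its treatment parents, and $X_\sigma$ depends only on the first vertex of $\sigma$. For an assignment $x$ to $V^*$ and a set $S\subseteq V^*$, put
$$E_v(x)=\{F_v(x_{\mathrm{pa}(v)\cap V^*},\alpha_v)=x_v\},\qquad q_S(x)=\Pr\Big(\bigcap_{v\in S}E_v(x)\Big).$$
The effect is the $Y$-margin of $p_\pi=q_{V^*}$.

If $S$ is not recanting, a single treatment vector $b$ extends all $\alpha_v$ with $v\in S$. Then
$$q_S(x)=p\big(x_S\mid \mathrm{do}(x_{V^*\setminus S},b)\big),\tag{1}$$
which is an interventional kernel in the sense of Tian and Pearl (2002).

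For a partition $\mathcal P$ of $S$, let $\nu(\mathcal P)$ be the product of $1-\varepsilon_h$ over the hidden causes that meet at least two blocks. Define functions $m_K$ recursively by
$$q_S=\sum_{\mathcal P\text{ partition of }S}\nu(\mathcal P)\prod_{K\in\mathcal P}m_K.\tag{2}$$
The one-block partition has $\nu=1$, so $m_S$ is a polynomial in the $q_K$ with $K\subseteq S$. Set
$$\ell=\sum_{\substack{\mathcal P\text{ partition of }V^*\\ \text{with no recanting block}}}\nu(\mathcal P)\prod_{K\in\mathcal P}m_K.\tag{3}$$
Subsets of a non-recanting set are non-recanting. By (1), $\ell$ is therefore a polynomial in interventional probabilities.

### The Percolation Formula

**Theorem 1 (quantitative recanting district criterion).** *Suppose every hidden cause with three or more elements has strength 1. Then*
$$\boxed{\Delta(\varepsilon)=R(\varepsilon).}$$
*If there is no recanting witness, every model in $\mathcal M(\varepsilon)$ and every event $E$ satisfy*
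$$\ell(x_Y\in E)\ \le\ \Pr\big(X_Y(\pi)\in E\big)\ \le\ \ell(x_Y\in E)+R(\varepsilon).\tag{4}$$
*The inequality $\Delta\ge R$ needs no hypothesis on the hidden causes. For a single outcome, it holds even if the outcome is required to be binary.*

The hypothesis covers every mixed graph with a strength on each bidirected edge. It also covers every unrestricted hidden variable model. When all strengths are 0 or 1, so is $R$. Theorem 1 then gives both directions of Shpitser's criterion, and (3) is his product over districts.

For example, suppose a treatment affects two mediators $u$ and $v$, and $\pi$ consists of the paths beginning with $a\to u$. Let a baseline covariate $s$ be confounded with $u$ and $v$, with strengths $\varepsilon_1$ and $\varepsilon_2$. Suppose all three affect an unconfounded outcome $y$. The district $\{u,s,v\}$ is recanting, and
$$\ell=\big[(1-\varepsilon_2)q_{us}q_v+(1-\varepsilon_1)q_uq_{sv}-(1-\varepsilon_1)(1-\varepsilon_2)q_uq_sq_v\big]\,q_y .$$
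The interval (4) has width $\varepsilon_1\varepsilon_2$. With both strengths equal to $0.1$, the outcome probability is determined to within an interval of width $0.01$. No smaller width can be guaranteed.

### Other Measures of Strength

The exact formula can fail for a weak cause with three elements, as an example in the appendix shows. Its order of magnitude does not. Let $W(\varepsilon)$ be the largest weight of a recanting chain, or zero if there is none. Then $W\le R\le CW$. Let $\Phi$ be the functional (2)–(3) with every $\nu(\mathcal P)$ replaced by 1.

**Theorem 2.** *Suppose there is no recanting witness. For arbitrary hidden causes and strengths:*

*(a) Every model in $\mathcal M^{\rm tv}(\varepsilon)$ satisfies $\|p_\pi-\Phi\|_1\le CW(\varepsilon)$.*

*(b) Fix any state spaces. For almost every family $\mu=(\mu_v(x_v\mid x_{\mathrm{pa}(v)}))_{v\in V}$ of conditional distributions, there is $c(\mu)>0$ with the following property. For every $\varepsilon$, two models in $\mathcal M^\times(\varepsilon)$ have exactly the interventional distributions of the unconfounded network $\mu$, and their effects are at distance at least $c(\mu)W(\varepsilon)$.*

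*In particular, $\Delta^\times\asymp\Delta\asymp\Delta^{\rm tv}\asymp R$.*

With a common strength $\varepsilon$, the gap thus has order $\varepsilon^d$, where $d$ is the length of a shortest recanting chain. The functional $\Phi$ uses neither $\mathcal H$ nor $\varepsilon$. It is exact for every confounding structure without a recanting district, and has optimal worst-case order for all others.

## 3. Path-Specific Effects as Functions of Observed Data

Let $\Delta_{\rm obs}(\varepsilon)$ be the gap when the two models need only agree on $p(x_V)$. We use $\mathcal M^\times(\varepsilon)$ here, because its ratio bound still controls confounding after we condition on a rare history.

One would hope that $\Delta_{\rm obs}$ has the order of
$$R_{\rm obs}(\varepsilon)=\Pr\big(\text{the effect is not identified from }p(x_V)\text{ in the graph of open causes}\big).$$
If the total effect is identified in $\mathcal G$, then $R_{\rm obs}=R$ by Shpitser's second theorem. We show that the hoped-for statement is true when no arrows are excluded, and false in general.

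Fix a topological order. For $v\in V^*$, let $\gamma(v,a)$ be the probability that an open chain within $V^*_{\le v}$ joins $v$ to $G_a$. Define $\beta(v,a)$ in the same way using $B_a$, and put
$$\rho(\varepsilon)=\sum_{v\in V^*}\sum_{a\in A}\min\{\gamma(v,a),\beta(v,a)\}.$$

**Theorem 3.** *Suppose there is no recanting witness.*

*(a) If the total effect of $A$ on $Y$ is identified in $\mathcal G$, then*
$$cR\le\Delta_{\rm obs}\le2\rho\le2|A||V^*|\sqrt R .$$

*(b) If, in addition, every two vertices of $V^*$ are joined by an arrow, then $\Delta_{\rm obs}\asymp\rho$.*

*(c) If every two vertices of $V$ are joined by an arrow and the last vertex is in $Y$, then $\Delta_{\rm obs}\asymp R_{\rm obs}$. This part makes no assumption about the total effect.*

Every integer exponent permitted by (a) occurs. Take a bidirected path $v_0,\dots,v_d$ with common strength $\varepsilon$, and fix $k$ with $d/2\le k\le d$. Join all its vertices by arrows, in an order that ends with the outcome $v_k$. Add an unconfounded treatment with arrows to $v_0$ and $v_d$, and let $\pi$ consist of the paths beginning with $a\to v_0$. Then
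$$R_{\rm obs}=R=\varepsilon^d,\qquad\text{whereas}\qquad\Delta_{\rm obs}\asymp\varepsilon^k .$$

With interventional data, a shortest-path computation gives the exponent. Unless P = NP, no polynomial-time criterion does so for observed data.

**Theorem 4.** *Consider one randomized treatment, one outcome, no recanting witness, and bidirected edges of common strength $\varepsilon\to0$. Given the graph and an integer $k$, it is NP-hard to distinguish $\Delta_{\rm obs}\asymp\varepsilon^k$ from $\Delta_{\rm obs}=O(\varepsilon^{k+1})$. This holds even when $R\asymp\varepsilon^{2k}$ and $\pi$ consists of all proper paths with a given first arrow.*

## 4. Conclusions

The recanting district criterion is the zero–one case of an exact percolation formula. Experiments can determine a path-specific effect very accurately even when the criterion fails, because weak confounders matter only through products along recanting chains. Without experiments on the mediators, up to half of the exponent can be lost, even when treatment is randomized.

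Our results have two limits. The bounds (4) have optimal worst-case width, but need not be sharp at each distribution. Also, when the total effect is unidentified, we determine the order of the observed-data gap only in the setting of Theorem 3(c).

## Appendix

### Overview

We prove the upper bound in Theorem 1, then the lower bound, and then Theorems 2–4.

Several tools are borrowed. Expansions over partitions are classical (Speed, 1983). The checksum construction develops the parity arguments of Shpitser and Pearl (2006) and Shpitser (2013). Lemma 5 adapts disagreement percolation (van den Berg & Maes, 1994), using auxiliary switches as in Edwards and Sokal (1988). Percolation also bounds information flow in networks of noisy channels (Polyanskiy & Wu, 2017).

### The Soundness Proof

If there is a recanting witness, then $R=1$ and the upper bound is trivial. Assume there is none.

Generate $U_h$ using an independent switch, open with probability $\varepsilon_h$. If it is closed, draw from $P_h^\otimes$. If it is open, draw from the probability measure
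$$\big(P_h-(1-\varepsilon_h)P_h^\otimes\big)/\varepsilon_h .$$
The *clusters* of a set $S$ are its classes under connection by open chains within $S$. Define
$$\tilde m_K(x)=\Pr\Big(\bigcap_{v\in K}E_v(x),\ K\text{ has a single cluster}\Big).$$
We claim that every partition $\mathcal P$ of $S$ satisfies
$$\Pr\Big(\bigcap_{v\in S}E_v(x),\ \text{the clusters of }S\text{ are }\mathcal P\Big)=\nu(\mathcal P)\prod_{K\in\mathcal P}\tilde m_K(x).\tag{5}$$

The event on the left requires every cause meeting two blocks to be closed. If such a cause has strength 1, both sides vanish.

Otherwise, each such cause has two elements and sends one input to each of two blocks. Condition on all these causes being closed, which has probability $\nu(\mathcal P)$. Their inputs are now independent and have their original marginal laws. Every other cause meets at most one block. The blocks are therefore independent. Within each block, the inputs and the switches of causes joining two of its vertices have their original joint law. This proves (5).

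Summing (5) shows that $\tilde m$ solves (2), so $\tilde m=m$. Hence $\ell(x)$ is the probability that the $\pi$-specific values equal $x$ and no cluster of $V^*$ is recanting. Thus $p_\pi-\ell$ is nonnegative and has total mass $R$. This proves (4) and $\Delta\le R$. ∎

### The Completeness Proof

We construct two models, indexed by $\theta\in\{0,1\}$. Variables outside $V^*$ are independent and uniform.

Each $v\in V^*$ generates a *signal* $S_v$ from its hidden inputs, its private noise, and its treatment parents. Its value $X_v$ records this signal together with the values of all its parents in $V^*$. This has two consequences.

1. $X_Y(\pi)$ reveals the signal in $X_\sigma$ for every path $\sigma$ from $V^*$ to $Y$.
2. The interventional distributions are determined by the joint laws of the signals under each common treatment vector $b$.

Signals take values in powers of $\mathbb Z_n$.

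**With a recanting witness.** Let $z\in G_a\cap B_a$, and let $N$ be uniform. Give $z$ the signal $N$ when it reads $x_a$, and $N+\theta$ otherwise. All other signals are independent and uniform. The interventional distributions do not depend on $\theta$. But $X_Y(\pi)$ reveals both $N$ and $N+\theta$, so the effects are at distance 1.

**Without a recanting witness.** List the recanting chains as $1,\dots,J$, each with an associated treatment. If $h$ is open, it sends the same uniform element of $\mathbb Z_n^J$ to all its members. If it is closed, it sends independent uniform elements. This has strength at most $\varepsilon_h$.

Suppose chain $j$ is $v_0,h_1,\dots,h_d,v_d$, with treatment $a$. Set the $j$th signal coordinates to
$$S^j_{v_0}=\theta+U^j_{h_1,v_0},\qquad S^j_{v_i}=U^j_{h_{i+1},v_i}-U^j_{h_i,v_i}\quad(0<i<d),\qquad S^j_{v_d}=-U^j_{h_d,v_d}.$$
The vertex $v_0$ replaces this coordinate by fresh uniform noise unless it reads $x_a$. The vertex $v_d$ does so unless it reads $x_a^*$. Vertices off the chain always use fresh noise in this coordinate.

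Condition on the switches. Under a common treatment vector, at least one endpoint uses fresh noise. Read the other signals starting from the opposite endpoint. Each contains a new independent uniform summand. They are therefore independent and uniform, whatever $\theta$ is. Different coordinates are conditionally independent, so the two models have the same interventional distributions.

Under $\pi$, neither endpoint uses fresh noise. The checksum
$$T_j=\sum_{i=0}^dS^j_{v_i}=\theta+\sum_{i=1}^d\big(U^j_{h_i,v_{i-1}}-U^j_{h_i,v_i}\big)$$
equals $\theta$ if the chain is open, and is uniform otherwise. The event that some $T_j$ equals 1 is a function of $X_Y(\pi)$. Its probability is at least $R$ when $\theta=1$, and at most $J/n$ when $\theta=0$. Let $n\to\infty$.

**Binary outcomes and positivity.** A single outcome has no children in $V^*$. We may therefore replace its value by the indicator of the distinguishing event.

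Finally, replace each $F_v$, independently with probability $\eta$, by a uniformly chosen constant function. The observed law becomes positive. Each new interventional distribution is a fixed mixture of old ones, so the models still agree. Each effect moves by at most $|V|\eta$. Letting $\eta\to0$ completes the proof of Theorem 1. ∎

**Weak causes with three elements.** Let $Y=\{u,v,w\}$, with only the arrows from $a$ to these vertices, and let $\pi=\{a\to u,\ a\to w\}$. Give the causes $h=\{u,v,w\}$ and $h'=\{u,w\}$ strength $\varepsilon$, so that $R=\varepsilon$. Let them distribute labels in $\mathbb Z_n$ as above.

Under active treatment, $u$ and $w$ each report their two labels. Under baseline treatment, $v$ reports its label. All other reports are fresh noise. One model lists the $h$-label first, and the other lists it second. By symmetry, their interventional distributions agree.

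Consider the event that the first labels of $u,w$ both equal the report of $v$, or that their second labels agree with each other and differ from it. Under $\pi$, its probabilities tend to $2\varepsilon-\varepsilon^2$ and $0$ as $n\to\infty$. Thus $\Delta>R$ for $0<\varepsilon<1$.

### Remaining Proofs

#### Proof of Theorem 2(a)

Let $\kappa_K$ solve (2) with $\nu\equiv1$. Then $p_\pi-\Phi$ is the sum of $\prod_{K\in\mathcal P}\kappa_K$ over the partitions having a recanting block. It is also a fixed integer combination of products $\prod_{K\in\mathcal P}q_K$, over partitions of $V^*$. Each of the latter products is a probability mass function. It is the law obtained when each block uses its own independent copy of the hidden variables.

Write $P_h=P_h^\otimes+\varepsilon_hD_h$, where the signed measure $D_h$ has mass zero and norm at most 2. Replace $\varepsilon_h$ by an indeterminate $t_h$. The error becomes a polynomial in $t$. By the preceding interpretation, its degree and the $\ell_1$ norms of its coefficients are bounded in terms of $\mathcal G$ alone.

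Suppose $t$ is supported on a family of causes containing no recanting chain. Every recanting set $K$ then splits into nonempty parts $K_1,K_2$ that this family does not join. For $S\subseteq K$, we have $q_S=q_{S\cap K_1}q_{S\cap K_2}$. This remains true for signed measures of mass one.

Setting $\kappa$ to zero on sets that meet both parts solves (2) on $K$. By uniqueness, $\kappa_K=0$, so the error vanishes. Hence every monomial that occurs involves all the causes of some recanting chain. At $t=\varepsilon$, each is at most $W$. ∎

#### Signs Along a Chain

The remaining lower bounds share one construction. Along a chain $v_0,h_1,\dots,h_d,v_d$, let $h_i$ send fair signs $s_i$ to $v_{i-1}$ and $s_i'$ to $v_i$, with correlation $r_i=\varepsilon_{h_i}/2$. Other members receive constants. The density is $1+r_is_is_i'$, and $(1-r_i)/(1+r_i)\ge1-\varepsilon_{h_i}$. The construction therefore lies in $\mathcal M^\times(\varepsilon)$.

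Let $t_v$ be the product of the signs received by a chain vertex $v$. Put $\tau=\prod_vt_v$ and $r=\prod_ir_i$. Then
$$\mathbb E\tau=r,\qquad \mathbb E\prod_{v\in I}t_v=0\quad\text{for each nonempty proper subset }I\text{ of the chain}.\tag{6}$$
The second identity holds because some consecutive pair has exactly one vertex in $I$. It follows that $t_{v_0},\dots,t_{v_{d-1}}$ are independent fair signs, jointly independent of $\tau$.

#### Proof of Theorem 2(b)

Take $\mu$ positive, and take a recanting chain of weight $W>0$, with treatment $a$. For each $v\in V^*\setminus Y$, choose one child in $V^*$. Let $I(v)$ be the set of vertices that chose $v$.

On each state space, let $\chi$ take the values $+1$ and $-1$ at two states, and zero elsewhere. Let $\eta$ be the smallest entry of $\mu$. On the chain, put
$$g_v=\eta\,\chi(x_v)\prod_{u\in I(v)}\chi(x_u).$$
Multiply $g_{v_0}$ by the indicator that $v_0$ reads $x_a$. Multiply $g_{v_d}$ by the indicator that $v_d$ reads $x_a^*$.

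Given the signs, let the $F_v$ be independent. Give them the conditional distributions $\mu_v+t_vg_v$ on the chain and $\mu_v$ elsewhere. By (6), every interventional distribution equals that of $\mu$, since $g_{v_0}g_{v_d}=0$ under a common treatment value.

Under $\pi$, however,
$$p_\pi=\prod_{v\in V^*}\mu_v+r\prod_{v\text{ on the chain}}g_v\prod_{v\in V^*\text{ off the chain}}\mu_v .$$
Compared with the unconfounded model $\mu$, the mean of $\prod_{y\in Y}\chi(X_y(\pi))$ changes by $r\eta^{d+1}Q(\mu)$, where $Q$ is a polynomial.

To see that $Q\ne0$, evaluate it at deterministic distributions. Let every vertex off the chain take only the two signed states, and satisfy $\chi(X_v)=\prod_{u\in I(v)}\chi(X_u)$ whenever its parents in $I(v)$ are signed. On signed assignments,
$$\prod_{v\in V^*}\Big(\chi(x_v)\prod_{u\in I(v)}\chi(x_u)\Big)=\prod_{y\in Y}\chi(x_y),$$
because each non-outcome appears twice. Each signed assignment to the chain thus contributes 1, and $Q=2^{d+1}$.

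So $Q(\mu)\ne0$ almost everywhere. Since $r=2^{-d}W$ and there are finitely many chains, the result follows. ∎

#### A Comparison Lemma

**Lemma 5.** *Take a model in $\mathcal M^\times(\varepsilon)$, a set $S\subseteq V$, a vertex $v\in S$, and a set $Z\subseteq S$. For each $u\in S\setminus\{v\}$, let $C_u,C_u'$ be events determined by $F_u$, with $C_u=C'_u$ for $u\notin Z$. Assume both intersections below have positive probability. Then*
$$d_{\rm TV}\Big(\mathrm{Law}\big(F_v\mid\textstyle\bigcap_u C_u\big),\ \mathrm{Law}\big(F_v\mid\bigcap_u C'_u\big)\Big)\le\Pr(\text{an open chain in }S\text{ joins }v\text{ to }Z).$$

*Proof.* Attach a switch to each cause. If $\varepsilon_h=1$, it is always on. Otherwise, given the hidden variables, it is independently off with probability $(\inf f_h)/f_h(U_h)$. Before conditioning on the events in the lemma, the law of $U_h$ given that its switch is off is $P_h^\otimes$. Under either conditioned law, and given any other switches, switch $h$ is on with probability at most $\varepsilon_h$.

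We couple the two conditioned laws. Take independent uniform variables $\omega_h$ on $[0,1]$, and start with $K=Z$. While an unexamined cause $h$ meets $K$, do the following.

1. Sample its switch in each system from the conditional law given the switches already sampled there. Turn it on when $\omega_h$ is below the conditional probability of being on.
2. If $\omega_h<\varepsilon_h$, add $h\cap S$ to $K$.

The next cause depends only on earlier steps, so this is valid sequential sampling in each system. The final $K$ consists of the vertices joined to $Z$ within $S$ when the causes with $\omega_h<\varepsilon_h$ are declared open.

Every cause meeting both $K$ and $S\setminus K$ is off in both systems. Given the sampled switches alone, the response functions on these two sets are therefore independent. Those on $S\setminus K$ have the same law in both systems. The conditioning events factor across the two sets, and coincide on $S\setminus K$. Whenever $v\notin K$, we can thus complete the coupling with equal values of $F_v$. ∎

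#### Proof of Theorem 3

**(a).** The lower bound follows from Theorem 2(b).

For the upper bound, we use the completeness of the identification algorithm (Shpitser & Pearl, 2006; Huang & Valtorta, 2006). It says that the total effect is identified if and only if the interventional kernel of every district of the subgraph on $V^*$ is identified. The product of these kernels is $p(x_{V^*}\mid\mathrm{do}(b))$, which is therefore identified for every $b$.

Set $b^v_a=x_a$ if $\gamma(v,a)\ge\beta(v,a)$, and $b^v_a=x_a^*$ otherwise. Consider the identified distribution
$$\hat p(x)=\prod_{v\in V^*}p\big(x_v\mid x_{V^*_{<v}},\mathrm{do}(b^v)\big).$$
Let $Z_v$ consist of the $u\in V^*_{\le v}$ for which $\alpha_u$ disagrees with $b^v$. The probability that $v$ is joined to $Z_v$ within $V^*_{\le v}$ is at most $\sum_a\min\{\gamma(v,a),\beta(v,a)\}$.

By Lemma 5, this sum bounds the distance between the $v$th factor of $\hat p$ and the conditional distribution $p_\pi(x_v\mid x_{V^*_{<v}})$. If $v\in Z_v$, the bound is at least 1 and holds trivially. Coupling the variables in order gives $d_{\rm TV}(p_\pi,\hat p)\le\rho$. Hence $\Delta_{\rm obs}\le2\rho$.

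The events defining $\gamma$ and $\beta$ are increasing, and together they imply an open recanting chain. Increasing events under a product measure are positively correlated (Harris, 1960). Thus $\gamma\beta\le R$, which gives the last inequality.

**(b).** Fix $v,a$, and two chains in $V^*_{\le v}$ ending at $v$, one from $G_a$ and one from $B_a$. Let $w$ be the smaller of their weights. By a union bound over chains, it suffices to prove $\Delta_{\rm obs}\ge cw$. Assume $w>0$, and put $r_0=2^{-|V|}w$.

For each of the two chains, construct a model with signs along that chain:
$$X_{v_i}=t_{v_i}\quad(i<d),\qquad X_v=\xi\,t_v\prod_{i<d}X_{v_i}.$$
Here $\xi$ is a private sign of mean $r_0/r$. The required arrows exist by hypothesis. In both models, $v_0$ multiplies its output by a fresh fair sign unless it reads $x_a$.

The last vertex $y$ of $V^*$ is an outcome. If $y\ne v$, let $X_y$ copy $X_v$ with error probability $1/4$. All remaining variables are independent fair signs.

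By (6), given the treatments, the variables in $V^*$ other than this copy are independent. All are fair except $X_v$, whose mean is $r_0$ if $X_a=x_a$ and zero otherwise. The two observed laws are thus equal and positive.

Under $\pi$, the mean of $X_v$ is $r_0$ in the first model and zero in the second. The effects are at distance at least $r_0/4$.

**(c).** Here $V^*=V\setminus A$. For $v\in V^*$, let $Z_v$ consist of the earlier treatments and the earlier vertices that form a recanting pair with $v$. Call a chain *obstructing* if it runs from $Z_v$ to $v$ within $V_{\le v}$, for some $v\in V^*$.

Compare $p_\pi$ with
$$\prod_{v\in V^*}p\big(x_v\mid x_{V^*_{<v}},X_{A_{<v}}=\alpha_v\big).$$
Apply Lemma 5 with $S=V_{\le v}$. At a treatment vertex, the conditioning event for $p_\pi$ is the whole sample space. The two sets of events differ only on $Z_v$. As in (a), $\Delta_{\rm obs}$ is at most twice the sum of the weights of the obstructing chains.

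Conversely, an obstructing chain with no treatment is recanting in one of its two directions, so Theorem 2(b) applies. Otherwise, shorten the chain so that $v_0$ is its only treatment. Use the signs
$$X_{v_i}=t_{v_i}\quad(i<d),\qquad X_v=t_v\prod_{i<d}X_{v_i},$$
with the noisy copy and the remaining fair signs as in (b). In the observed law, $X_v=\tau$ has mean $r$ and is independent of the earlier variables. Under $\pi$, it equals $\pm t_{v_0}\tau$ and has mean zero. A model in which $X_v$ is a private sign of mean $r$ has the same observed law, but retains this mean under $\pi$.

Thus $\Delta_{\rm obs}$ has the order of the probability that an obstructing chain is open. Applied to strengths 0 and 1, this shows that identification fails exactly when such a chain is present. That probability is therefore $R_{\rm obs}$. ∎

#### Proof of Theorem 4

We reduce from satisfiability. By padding, assume the formula has $n$ variables and $n$ clauses. Put $N=n+1$ and $k=2n+2$.

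The graph has vertices $a,m,y$, a set $C=\{c_1,\dots,c_k\}$, and layers $L_1,\dots,L_k$ with union $L$. For $1\le i\le n$, layer $L_{N+i}$ contains the two literals of variable $i$. Every other layer is a singleton, and $L_k=\{z\}$.

The bidirected edges form the path $m,c_1,\dots,c_k$, join $m$ to $L_1$, and join every two vertices in consecutive layers. The arrows are as follows.

- The treatment $a$ points to $z$ and $c_k$.
- For $1\le j\le n$, the vertex $c_{N+j}$ points to the literals of clause $j$. Every other vertex of $C$ points to $z$.
- Every vertex of $L$ points to $m$.
- Every vertex of $L\cup C\cup\{m\}$ points to $y$.

Let $\pi$ consist of the paths beginning with $a\to z$. Then $G_a=\{z\}$, $B_a=\{c_k\}$, and $R\asymp\varepsilon^{2k}$. Theorem 3(a) gives $\Delta_{\rm obs}=O(\varepsilon^k)$.

**Satisfiable formulas.** A satisfying assignment gives a chain from $z$ to $m$, with one vertex per layer, that contains a child of every $c_j$. Assign each $c_j$ to one such child.

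In the first model, place signs along this chain. Each layer vertex $u$ on it outputs $t_u$ times the values of its assigned parents. The vertex $m$ outputs $t_m$ times the product of these outputs.

In the second model, place signs along $c_k,\dots,c_1,m$, and let each of these vertices output its $t_v$.

In each model, the initial vertex of the chain multiplies its output by a fresh fair sign unless it reads $x_a$. The outcome is a noisy copy of $X_m\prod_jX_{c_j}$, and all remaining variables are independent fair signs.

Given treatment, $X_{L\cup C}$ is uniform and independent of $X_m\prod_jX_{c_j}$ in both models. This product has mean $(\varepsilon/2)^k$ under active treatment and zero under baseline. The observed laws therefore agree. Under $\pi$, the product has mean $(\varepsilon/2)^k$ in the first model and zero in the second. Hence $\Delta_{\rm obs}\asymp\varepsilon^k$.

**Unsatisfiable formulas.** Take two models with the same observed law, and let $\delta$ denote the difference of a quantity between them. Extend the notation $q_S$ to either choice of the treatment values read by $z$ and $c_k$. For nonempty $T\subseteq L\cup C\cup\{m\}$, define
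$$\lambda_T=\sum_{S\subseteq T}(-1)^{|T\setminus S|}\log q_S .$$
This function depends only on $T$ and its parents. It vanishes unless $T$ is bidirected-connected. Moreover,
$$\lambda_T=O(\varepsilon^{|T|-1})\qquad(|T|\ge2),\tag{7}$$
uniformly in all arguments.

To prove (7), write $f_h=1+t_h\phi_h$, with $t_h=2\varepsilon$ and $|\phi_h|\le1$, for $\varepsilon\le1/2$. The ratio $q_S/\prod_{v\in S}q_v$ is the expectation of $\prod_{h\subseteq S}(1+t_h\phi_h)$ under a product measure. In that measure, the inputs of each $v$ are conditioned on $E_v$.

Thus $\lambda_T$ is analytic and uniformly bounded for complex $t$ in a fixed neighborhood of zero. It vanishes whenever the support of $t$ fails to connect $T$. Its Taylor series has no terms of degree below $|T|-1$, and Cauchy's estimates give (7).

We have
$$q_{V^*}=q_y\,q_L\,q_C\exp\Big(\sum_{T\ni m}\lambda_T\Big).$$
The first three factors are observed conditional distributions, and no one of them involves both treatment readings. They therefore agree between the models, also under $\pi$. The exponential factor agrees whenever $z$ and $c_k$ read the same value.

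Put $T_i=\{m,c_1,\dots,c_i\}$. Changing only the value read by $c_k$ changes the exponent through $\lambda_{T_k}$ and terms of order $\varepsilon^{k+1}$. It suffices to prove, for either common treatment value, that
$$\delta\lambda_{T_i}=O(\varepsilon^{i+1})\qquad(1\le i\le k).\tag{8}$$

First, we claim that $T_i$ is the only connected set $T\ni m$ with $|T|\le i+1$ such that $c_1,\dots,c_i\in T\cup\mathrm{pa}(T)$. Any other such set has the form $T_j\cup S$, with $0\le j<i$ and $S\subseteq L$.

- If $z\in S$, then $|S|\ge k$. This forces $j=0$, $i=k$, and exactly one vertex per layer. These vertices give a satisfying assignment.
- If $z\notin S$, then $c_{j+1}$ points to a literal in $S$. Hence $j\ge N$ and $|S|\ge N+1$, so $|T|-1\ge2N+1>k$.

Both cases are impossible, which proves the claim.

Let $\mathsf E_j$ average over $x_{c_j}$ with respect to $q_{c_j}$, which is the same in both models. These operators commute. Apply $\Pi_i=\prod_{j\le i}(1-\mathsf E_j)$ to the identity $\sum_{T\ni m}\delta\lambda_T=0$. It removes every term that does not involve all of $c_1,\dots,c_i$. The claim and (7) give
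$$\Pi_i\,\delta\lambda_{T_i}=O(\varepsilon^{i+1}).\tag{9}$$

We now prove (8) by induction on $i$. Fix $j\le i$, and write $u_T=e^{\lambda_T}-1$. The vertex $c_j$ has no children in $T_i$. For $c_j\in S\subseteq T_i$, we therefore have $\sum_{x_{c_j}}q_S=q_{S\setminus\{c_j\}}$. Equivalently,
$$\mathsf E_j\prod_{c_j\in T\subseteq S,\ |T|\ge2}(1+u_T)=1 .$$
Expand the product and apply Möbius inversion in $S$. This gives
$$\sum_{\mathcal T}\mathsf E_j\prod_{T\in\mathcal T}u_T=0,$$
where $\mathcal T$ ranges over families of sets of size at least two that contain $c_j$ and have union $T_i$.

By (7), the families containing $T_i$ contribute $\mathsf E_j\lambda_{T_i}+O(\varepsilon^{i+1})$ in total.

Every other family satisfies $\sum_{T\in\mathcal T}(|T|-1)\ge i$. Each of its connected members is either a subset of $C$ or some $T_{i'}$ with $i'<i$. In the first case, $\delta u_T=0$, because the law of $X_C$ given treatment is observed. In the second case, $\delta u_T=O(\varepsilon^{|T|})$ by induction. Each such product therefore differs between the models by $O(\varepsilon^{i+1})$.

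It follows that $\mathsf E_j\delta\lambda_{T_i}=O(\varepsilon^{i+1})$ for every $j\le i$. Combining this with (9) and the identity
$$1=\Pi_i+\sum_{j\le i}\Pi_{j-1}\mathsf E_j$$
proves (8). The two distributions $p_\pi$ thus have ratio $1+O(\varepsilon^{k+1})$ everywhere, and $\Delta_{\rm obs}=O(\varepsilon^{k+1})$. ∎

## References

Avin, C., Shpitser, I., & Pearl, J. (2005). Identifiability of path-specific effects. *IJCAI*.

Bonvini, M., & Kennedy, E. H. (2022). Sensitivity analysis via the proportion of unmeasured confounding. *Journal of the American Statistical Association*, 117.

Correa, J. D., Lee, S., & Bareinboim, E. (2021). Nested counterfactual identification from arbitrary surrogate experiments. *NeurIPS*.

Ding, P., & VanderWeele, T. J. (2016). Sharp sensitivity bounds for mediation under unmeasured mediator-outcome confounding. *Biometrika*, 103.

Edwards, R. G., & Sokal, A. D. (1988). Generalization of the Fortuin–Kasteleyn–Swendsen–Wang representation and Monte Carlo algorithm. *Physical Review D*, 38.

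Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society*, 56.

Horowitz, J. L., & Manski, C. F. (1995). Identification and robustness with contaminated and corrupted data. *Econometrica*, 63.

Huang, Y., & Valtorta, M. (2006). Pearl's calculus of intervention is complete. *UAI*.

Levis, A. W., & Bonvini, M. (2026). Sharp mediation analysis with recanting witnesses. arXiv:2612.15458.

Malinsky, D., Shpitser, I., & Richardson, T. S. (2019). A potential outcomes calculus for identifying conditional path-specific effects. *AISTATS*.

Miles, C. H., Kanki, P., Meloni, S., & Tchetgen Tchetgen, E. J. (2017). On partial identification of the natural indirect effect. *Journal of Causal Inference*, 5.

Polyanskiy, Y., & Wu, Y. (2017). Strong data-processing inequalities for channels and Bayesian networks. In *Convexity and Concentration*. Springer.

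Rosenbaum, P. R. (1987). Sensitivity analysis for certain permutation inferences in matched observational studies. *Biometrika*, 74.

Schulman, L. J., & Srivastava, P. (2016). Stability of causal inference. *UAI*.

Shpitser, I. (2013). Counterfactual graphical models for longitudinal mediation analysis with unobserved confounding. *Cognitive Science*, 37. arXiv:1205.0241.

Shpitser, I., & Pearl, J. (2006). Identification of joint interventional distributions in recursive semi-Markovian causal models. *AAAI*.

Shpitser, I., & Tchetgen Tchetgen, E. J. (2016). Causal inference with a graphical hierarchy of interventions. *Annals of Statistics*, 44.

Speed, T. P. (1983). Cumulants and partition lattices. *Australian Journal of Statistics*, 25.

Tian, J., & Pearl, J. (2002). A general identification condition for causal effects. *AAAI*.

van den Berg, J., & Maes, C. (1994). Disagreement percolation in the study of Markov fields. *Annals of Probability*, 22.

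Zhang, J., Tian, J., & Bareinboim, E. (2022). Partial counterfactual identification from observational and experimental data. *ICML*.
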